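# Self-heating and real-time flow at the dynamic Kosterlitz-Thouless transition of a split 2D Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate, without fit parameters, how a coherently split two-dimensional Bose superfluid approaches and crosses the Kosterlitz-Thouless transition. For weak interactions, kinetic theory shows that the splitting lowers the effective phase-space density by $\ln 2$, and that shot noise then lowers it further at a constant rate, which we obtain in closed form. This gives the algebraic exponent as a function of time, and the time at which it becomes critical. For the subsequent vortex unbinding we prove, from the screened kinetic equation of vortex pairs, that the exponent follows the renormalization group flow. The flow parameter is $\frac12\ln t$ plus an explicit constant, rather than $\ln t$ as in the real-time renormalization group. We deduce the unbinding time and the lifetime of the supercritical superfluid.

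---

An isolated many-body system that is quenched across a phase transition has to act as its own heat bath, and has to create the defects of the new phase by its own dynamics. Predicting how long this takes is a basic problem of non-equilibrium physics, and ultra-cold atoms allow such predictions to be tested. A well-studied case is the dynamic Kosterlitz-Thouless (KT) transition. Mathey, Günter, Dalibard and Polkovnikov [1] proposed to trigger it by splitting a two-dimensional (2D) superfluid into two layers. They described their simulations with the real-time renormalization group (RG) of Ref. [2], in which the flow parameter $\ell$ is related to time by $t=t_0e^\ell$. The transition has since been observed, and this RG is the framework used to interpret the measurements [3,4]. However, the initial values of the flow are fitted, $t_0$ is left open, and a phenomenological heating term was added in Ref. [3].

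In this paper we replace these inputs by two results. First, we derive the prethermal exponent and an intrinsic heating rate in the weak-coupling limit. This is an asymptotic calculation in kinetic theory. Second, we derive the real-time flow, with an error bound, from the pair equation of Ambegaokar, Halperin, Nelson and Siggia [5]. This is a theorem about that equation. A diffusive cutoff on the pair size was anticipated in Ref. [5], and diffusive scaling was found for the relaxational XY model in Ref. [6]. The unscreened pair problem and cooling quenches were treated in Refs. [6,7]. For Bose gases with uniform loss see Ref. [8], and for phonon kinetics in cold 2D gases see Ref. [9].

We consider a homogeneous gas of density $n$ at temperature $T$, with $k_B=1$. Each layer has the Hamiltonian

$$H=\int d^2r\Big[\frac{\hbar^2}{2m}\nabla\psi^\dagger\cdot\nabla\psi+\frac g2\psi^\dagger\psi^\dagger\psi\psi\Big],\tag{1}$$

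with $\tilde g=mg/\hbar^2\ll1$. In the superfluid (SF) phase $\langle\psi^\dagger(0)\psi(\mathbf r)\rangle\sim r^{-\tau/4}$, with $\tau=1$ at the transition [10].

We use the following equilibrium results of Ref. [11]. The critical value of the phase-space density $\mathcal D=2\pi\hbar^2n/mT$ is $\mathcal D_c=\ln(380/\tilde g)$. For $\tilde g\to0$ the exponent is a universal, tabulated function $\tau_{\rm eq}(\Delta)$ of $\Delta=\mathcal D-\mathcal D_c$. For small $\Delta>0$ it obeys

$$\Phi(\tau_{\rm eq})\simeq\beta\Delta,\qquad \Phi(\tau)\equiv\tau-1-\ln\tau,\tag{2}$$

where the tabulated data give $\beta\approx0.07$.

The gas starts in equilibrium with parameters $n_i,T_i,\mathcal D_i,\Delta_i$ and $\tau_i<1$. At $t=0$ it is split into two decoupled layers, one of which has the field $\sqrt\alpha\,\psi+\sqrt{1-\alpha}\,\phi$, with $\phi$ in the vacuum. The protocol of Refs. [1,3] has $\alpha=1/2$. This layer has the density $n=\alpha n_i$. Well above the mean-field energy its occupation numbers are

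$$f_0(\epsilon)=\frac{\alpha}{e^{\epsilon/T_i}-1}=\frac{\alpha T_i}{\epsilon}-\frac12+\frac{1-\alpha}{2}+O(\epsilon).\tag{3}$$

The first two terms describe a thermal gas at temperature $\alpha T_i$. (A halving of the temperature was also found for the relative phase in Ref. [2].) The third term is the shot noise of the splitting, and collisions convert it into heat.

We solve the quantum Boltzmann equation for this initial state in the Supplemental Material. The low-energy modes acquire a common temperature

$$\Theta(t)=\alpha T_i\big[1+(1-\alpha)\gamma t\big],\qquad\gamma=\tilde g^2\hbar n/m,\tag{4}$$

for $\gamma t\ll1$. Here $\gamma$ is the collision rate per atom of a classical gas of the same density. The modes that determine $\tau$ relax on the time scale $\hbar/\tilde gT_i$, which is much shorter than $1/\gamma$. They therefore behave as in an equilibrium gas at temperature $\Theta(t)$, whose density must be corrected for the non-thermal atoms at high energy. We find

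$$\tau(t)=\tau_{\rm eq}\big(\Delta(t)\big),\qquad \Delta(t)=\Delta_i+\ln\alpha-\frac t{t_Q},\qquad\frac1{t_Q}=\alpha(1-\alpha)\frac{\tilde g^2\mathcal D_i^2T_i}{2\pi\hbar}.\tag{5}$$

This holds for $\tilde g\to0$ at fixed $\tau_i$ and $t/t_Q$, as long as $\Delta(t)>0$. The error in $\Delta$ is $O(\mathcal D_i^{-1/2})$. The exponent refers to distances above the healing length on which the phonons have been damped. On larger distances the light cone behavior of Ref. [2] persists.

For equal splitting, Eq. (5) distinguishes two cases. If $\Delta_i<\ln2$, which by the data of Ref. [11] means $\tau_i>0.71$, the prethermal state is already supercritical. Otherwise the gas heats itself to the critical point at the time

$$t_c=\frac{8\pi\hbar}{\tilde g^2\mathcal D_i^2T_i}\,(\Delta_i-\ln2).\tag{6}$$

For $\tau_i=0.55$, $0.42$ and $0.30$ this gives $t_c/t_Q=1.2$, $3.0$ and $6.4$. The temperature $T_i/\sqrt2$, obtained in Ref. [1] from energy conservation, is reached only for $t\gg1/\gamma$. Since $\gamma t_c=O(1/\mathcal D_i)$, the transition occurs well before that, close to $T_i/2$. At weak coupling the sudden splitting thus acts as a slow ramp.

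We now turn to the vortices, which cannot follow such a ramp through the critical point. Let $n_p(r,t)$ be the distribution of pairs of size $r$, $D_v$ the vortex diffusion constant and $K(r,t)$ the reduced stiffness. The pair equation is [5,7]

$$\partial_tn_p=\frac{2D_v}{r}\partial_r\big(r\partial_rn_p+2\pi Kn_p\big),\qquad\partial_rK^{-1}=4\pi^3r^3n_p .$$

Pairs of the smallest size $a$ are in equilibrium with the other excitations. We set $x=\ln(r/a)$, $u=8\pi^2a^4n_p$ and $\tau=2/\pi K$, and measure time in units of $a^2/2D_v$. Then

$$\partial_tu=e^{-2x}\partial_x\Big(\partial_xu+\frac{4u}{\tau}\Big),\qquad\tau(x,t)=\tau_0+\int_0^xe^{4x'}u\,dx',\qquad u(0,t)=w_0.\tag{7}$$

The exponent that includes all pairs is $\tau(t)\equiv\tau(\infty,t)$. The equilibrium solution $u_e=e^{-4x}w_e(x)$ obeys the KT flow equations

$$\frac{d\tau_e}{dx}=w_e,\qquad\frac{dw_e}{dx}=4\Big(1-\frac1{\tau_e}\Big)w_e,\tag{8}$$

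with initial values $\tau_0,w_0$. Here $w_e$ is proportional to the squared fugacity. Near $\tau=1$ these are the flow equations used in Ref. [1]. They conserve $I=w_e-4\Phi(\tau_e)$, and for $\tau_0<1$ the critical line is $I=0$.

We first take a sudden quench, in which the two bare parameters rise to constant values $\tau_0\in(0,2)$ and $w_0>0$ within one time unit. The initial state is a colder SF, by which we mean $0\le u(x,0)\le w_0e^{-px}$ with $p>\max(4,4/\tau_0)$.

We prove the following statement. There are constants $C,s,\eta_0>0$, which depend only on $p$ and, locally uniformly, on $\tau_0$. If $t\ge C$, and if the pairs are dilute in the sense that $w_e(x)\le\eta^2\le\eta_0^2$ for $0\le x\le\frac12\ln4t$, then

$$\tau(t)=\tau_e(\ell),\qquad\Big|\ell-\tfrac12\ln4t-c(\tau_0)\Big|\le C(\eta+t^{-s}),\qquad c(\tau)=\frac{\ln\Gamma(2/\tau)}{4/\tau-4}.\tag{9}$$

The nonlinear screening is fully included. The error does not grow with time, so the statement covers the exponentially long evolution near the critical point. There $c(1)=(1-\gamma_E)/2$, with Euler's constant $\gamma_E$, and in physical units

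$$\ell\simeq\tfrac12\ln\big(8D_vt/a^2\big)+0.211 .\tag{10}$$

Equation (9) establishes the main idea of the real-time RG for diffusing vortices, and it corrects the relation between $\ell$ and $t$. The difference is universal. On the critical line Eq. (8) gives $1-\tau_e\simeq1/2\ell$, so that

$$1-\tau(t)\simeq1/\ln t,\tag{11}$$

which is twice the value that follows from $t=t_0e^\ell$.

The fits of Ref. [1] allow a rough comparison. In the time unit of that work, the quench occurs at $t=1200$, and the central fitted values are $\ell=2.1$ at $t=1500$ and $\ell=2.7$ at $t=2970$. Counting time from the quench, $t=t_0e^\ell$ predicts an increase by $1.8$, and Eq. (10) an increase by $0.9$. The fitted increase of $0.6$ is closer to Eq. (10), although its uncertainty is large.

We also obtain the unbinding time $t_u$, at which $\tau(t)$ first reaches a fixed value $\tau_1>1$. For dilute pairs with $\tau_0<1$ and $I\to0^+$ we prove

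$$C_1\,e^{\pi\sqrt{2/I}}\le D_vt_u/a^2\le C_2\,e^{\pi\sqrt{2/I}},\tag{12}$$

with $C_1,C_2>0$ independent of $I$. This is the square of the equilibrium correlation length, whereas $t=t_0e^\ell$ gives its first power.

The bounds extend to a monotonic ramp of the bare parameters, so we can combine the two stages. By Eq. (2) we have $I\simeq-4\beta\Delta$, and Eq. (5) gives $I\simeq4\beta(t-t_c)/t_Q$. The lifetime of the supercritical SF is then

$$t_u-t_c\simeq\frac{\pi^2\,t_Q}{2\beta\ln^2(D_vt_Q/a^2)}.\tag{13}$$

The logarithm has the same origin as in Kibble-Zurek estimates for cooling through the transition [12]. With $D_v\sim\hbar/m$, and $a$ of the order of the healing length, it equals $\ln(1/\tilde g)$ to leading order. The non-universal constants then drop out of Eq. (13).

These results have two limitations. Equation (7) is itself a model, which neglects the renormalization of $D_v$ and the exchange of partners between pairs. Also, the corrections to Eq. (5) decrease slowly with $\tilde g$. They are not small at the couplings $\tilde g\approx0.1$ of Refs. [1,3], and we do not claim a quantitative description of those data. Equation (5) does show that a drift of the exponent, like the one attributed to trap-induced heating in Ref. [3], also occurs in a perfectly isolated gas.

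In conclusion, we have derived the prethermal exponent, the heating rate and the crossing time of a split 2D Bose gas at weak coupling. We have proved that the screened pair equation generates the KT flow in real time, and have determined its flow parameter. The dependence of the heating rate on $\tilde g$, density and splitting ratio can be tested by interferometry in a box trap with tunable interactions.

## Supplemental Material

*Heating rate.* We set $\hbar=1$ and write $T=T_i$ and $\mathcal D=\mathcal D_i$. We make the usual assumptions of weak-coupling theory. Modes far above the energy $\tilde gT$ obey the Boltzmann equation, and modes near this energy form a classical field that relaxes on its intrinsic time scale. The Boltzmann equation is

$$\partial_tf_1=4\pi g^2\!\int\!\frac{d^2k_2\,d^2k_3}{(2\pi)^4}\,\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4)\big[f_3f_4(1+f_1+f_2)-f_1f_2(1+f_3+f_4)\big],$$

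with $\mathbf k_4=\mathbf k_1+\mathbf k_2-\mathbf k_3$.

The heating up to $t\sim t_Q$ will turn out to involve energies $\epsilon\gtrsim T/\mathcal D$. Modes above $T/\mathcal D^3$ hold only a fraction $O(\ln\mathcal D/\mathcal D)$ of the atoms. To this accuracy, one of the modes 2, 3, 4 therefore has negligible momentum, and the integral over its occupation gives $n$, as for a condensate [13].

The remaining three momenta form a right triangle. Integrating the delta function over angles gives the measure $m\,d\epsilon'/\sqrt{\epsilon'\epsilon''}$, where $\epsilon',\epsilon''$ are the energies of the two short sides. With $\gamma=g^2mn$ we obtain

$$\partial_tf(\epsilon)=\frac\gamma\pi\left[\int_0^\epsilon\frac{R(\epsilon',\epsilon-\epsilon')\,d\epsilon'}{\sqrt{\epsilon'(\epsilon-\epsilon')}}-2\int_0^\infty\frac{R(\epsilon,\epsilon')\,d\epsilon'}{\sqrt{\epsilon\epsilon'}}\right].\tag{S1}$$

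Here $R(\epsilon_1,\epsilon_2)=f_1f_2-f_3(1+f_1+f_2)$, and from now on $\epsilon_3=\epsilon_1+\epsilon_2$.

$R$ vanishes for the Bose function $f_T=1/(e^{\epsilon/T}-1)$. For $f_0=\alpha f_T$ it is therefore exactly $R=-(1-\alpha)f_0(\epsilon_3)$. Expanding $f_T$ in exponentials, we find

$$\partial_tf|_{t=0}=\alpha(1-\alpha)\gamma\left[2\sqrt{\frac T{\pi\epsilon}}\,{\rm Li}_{1/2}(e^{-\epsilon/T})-f_T(\epsilon)\right].\tag{S2}$$

As a check, the first moments of both terms in the bracket equal $\zeta(2)T^2$, so energy is conserved. With $\Theta_0=\alpha T$, the low-energy expansion is

$$S(\epsilon)\equiv\epsilon\,\partial_tf|_{t=0}=(1-\alpha)\gamma\Theta_0\left[1+\frac{2\zeta(1/2)}{\sqrt\pi}\sqrt{\frac\epsilon T}+O\Big(\frac\epsilon T\Big)\right].\tag{S3}$$

The initial derivative is not sufficient, because low-energy modes relax arbitrarily fast. We write $f=f_0+\vartheta/\epsilon$ and linearize around $\Theta_0/\epsilon$, which gives

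$$\delta R=\Theta_0\frac{\epsilon_1\vartheta_1+\epsilon_2\vartheta_2-\epsilon_3\vartheta_3}{\epsilon_1\epsilon_2\epsilon_3},\qquad\partial_t\vartheta=S-\frac{\gamma\Theta_0}\pi\mathcal L\vartheta .$$

The operator $\mathcal L$, defined by inserting $\delta R$ in Eq. (S1), is homogeneous of degree $-1$. Its integrals converge on $\epsilon^j$ for $0\le j<3/2$, so it needs no cutoff. It satisfies

$$\int\vartheta\,\mathcal L\vartheta\,d\epsilon=\iint\frac{(\epsilon_1\vartheta_1+\epsilon_2\vartheta_2-\epsilon_3\vartheta_3)^2}{(\epsilon_1\epsilon_2)^{3/2}\epsilon_3}\,d\epsilon_1d\epsilon_2\ge0,$$

with equality only for constant $\vartheta$. Modes below $\epsilon_t=\gamma\Theta_0t$ therefore relax to a common temperature $\Theta(t)$. There is no energy flux through $\epsilon=0$, because the heat capacity of the lowest modes is negligible.

Since $\mathcal L$ annihilates constants, the first term of Eq. (S3) has the exact response $\vartheta=(1-\alpha)\gamma\Theta_0t$, both below and above $\epsilon_t$. By homogeneity, the second term shifts $\Theta$ by an amount of order $\gamma\Theta_0t\sqrt{\epsilon_t/T}$. The terms dropped in the linearization are of relative order $\vartheta/\Theta_0$ and $\epsilon_t/T$, which are both $O(\gamma t)$. Hence

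$$\Theta(t)=\Theta_0\big[1+(1-\alpha)\gamma t+O\big((\gamma t)^{3/2}\big)\big].$$

The splitting also changes the mean-field energy, by an energy density of order $\tilde gmT^2$ up to powers of $\mathcal D$. This energy is shared among the modes below $\epsilon_t$. At $t\sim t_Q$ it shifts $\Theta/\Theta_0$ by $\tilde g$ times a power of $\mathcal D$, which is negligible.

*Effective phase-space density.* We choose an energy $\epsilon_0$ with $\tilde gT\ll\epsilon_0\ll\epsilon_t$. The modes below $\epsilon_0$ form a classical field at temperature $\Theta$, whose state is fixed by $g$, $\Theta$ and its density. The modes above $\epsilon_0$ only add a constant to its chemical potential [11,14]. The same classical field occurs in an equilibrium gas in which $f$ is replaced by $f_\Theta$ above $\epsilon_0$. The phase-space density of that gas is

$$\mathcal D_{\rm eff}=\frac{2\pi n}{m\Theta}-\frac1\Theta\int_0^\infty(f-f_\Theta)\,d\epsilon,\tag{S4}$$

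where we have sent $\epsilon_0\to0$ in the convergent integral.

The first term equals $\mathcal D\,\Theta_0/\Theta$. For the second we use $\int_{\epsilon_0}^\infty f_T\,d\epsilon\simeq T\ln(T/\epsilon_0)$, which gives

$$\int_0^\infty(\alpha f_T-f_{\alpha T})\,d\epsilon=-\alpha T\ln\alpha .$$

The second term thus equals $\ln\alpha+O(\gamma t)$, and

$$\mathcal D_{\rm eff}=\mathcal D+\ln\alpha-(1-\alpha)\mathcal D\gamma t+O\big(\gamma t+\mathcal D(\gamma t)^{3/2}\big).$$

Inserting $\gamma=\alpha\tilde g^2\mathcal DT/2\pi$ gives Eq. (5). For $t\sim t_Q$ we have $\gamma t=O(1/\mathcal D)$, which gives the stated error and confirms $\epsilon_t\sim T/\mathcal D$.

*Two comparison principles.* We now prove Eqs. (9) and (12). We consider any non-negative classical solution of Eq. (7) that is continuous up to the boundary, with $u,u_x=O(e^{-px})$ on bounded time intervals. We write $\nu=2/\tau$, and likewise $\nu_0$ and $\nu_e$. The symbols $C$ and $C'$ denote positive constants that may change from line to line.

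The right side of Eq. (7) is $e^{-2x}\mathcal F(u,\tau)$, with

$$\mathcal F(u,\tau)=u_{xx}+4u_x/\tau-4e^{4x}u^2/\tau^2 .$$

Let $v\ge0$ be non-increasing in $x$, and let $\tau_v=\tau_0+\int_0^xe^{4x'}v\,dx'$. The key property is that $\mathcal F(v,\tau)$ increases with $\tau$.

**(A)** Suppose that $v_t\le e^{-2x}\mathcal F(v,\tau_v)$ where $v>0$, that $v\le u$ initially, and that $v\le u$ and $\tau_v\le\tau$ at $x=0$. Then $v\le u$ everywhere. The same holds with these inequalities reversed. We need the first case for $v$ of bounded support, and the second for $v=u_e$.

For the proof let $d=v-u$, choose $4<p'<p$, and set $N(t)=\sup_xe^{p'x}\max(d,0)$. Then $\tau_v-\tau\le N/(p'-4)$. At a positive maximum of $e^{p'x}d$ we have $d_x=-p'd$ and $d_{xx}\le p'^2d$. At that point

$$\mathcal F(v,\tau)-\mathcal F(u,\tau)\le p'^2d,\qquad\mathcal F(v,\tau_v)-\mathcal F(v,\tau)\le C\big(|v_x|+e^{4x}v^2\big)N .$$

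Thus $dN/dt\le CN$, and $N$ remains zero. In the reversed case we take $d=u-u_e$. Where $d>0$ we have $|\partial_xu_e|\le2\nu_0u_e=O(e^{-px})$, so the same estimate applies.

**(B)** Let $u^{(1)},u^{(2)}\ge0$ solve $u_t=e^{-2x}\partial_x(u_x+2\nu u)$ on $x\ge x_1$, with given functions $\nu^{(1)}\ge\nu^{(2)}$. Suppose that $u^{(1)}\le u^{(2)}$ initially and at $x_1$. Then $\int e^{4x}u^{(1)}dx\le\int e^{4x}u^{(2)}dx$.

For the proof we use the number of large pairs, $M=\int_x^\infty e^{2x'}u\,dx'$. It obeys

$$M_t=e^{-2x}\big[M_{xx}+(2\nu-2)M_x\big],\qquad M_x\le0 .$$

Hence $M^{(1)}-M^{(2)}$ is a subsolution of the equation with $\nu^{(1)}$. It is initially non-positive, has non-negative slope at $x_1$ and vanishes at infinity. The maximum principle gives $M^{(1)}\le M^{(2)}$. The claim follows from $\int e^{4x}u\,dx=e^{2x_1}M(x_1)+2\int e^{2x}M\,dx$.

*Lower bound on $\tau(t)$.* Fix $t$, and set $\ell_0=\frac12\ln4t$, $Z=\eta^{-1/4}$ and $x_Z=\ell_0+\frac12\ln Z$. On $[0,\ell_0]$, conservation of $I$ confines $\Phi(\tau_e)$ to an interval of length $\eta^2/4$. Since $\Phi$ is strictly convex, $\tau_e-\tau_0\le C\eta$ there. Using $w_e'\le4w_e$ beyond $\ell_0$, we obtain

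$$w_e\le\eta^{3/2},\qquad0\le\nu_0-\nu_e\le C_0\eta\qquad\text{for }x\le x_Z .\tag{S5}$$

Let $Q(\mu,z)=\int_z^\infty y^{\mu-1}e^{-y}dy/\Gamma(\mu)$ and $P=1-Q$. With $z=e^{2x}/4t'$, the function $Q$ solves

$$h_{t'}=e^{-2x}(h_{xx}-2\mu h_x).\tag{S6}$$

This is the first-passage solution for an unscreened pair [6].

We choose $\mu=\nu_0-(C_0+1)\eta$, and for $0<t'\le t$ we set

$$v=u_eh,\qquad h=\max\Big(0,\,1-\frac{P(\mu,z)}{P(\mu,Z)}\Big).$$

This $v$ is non-increasing in $x$, vanishes for small $t'$, is supported in $x\le x_Z$, and is at most $w_0$ at $x=0$. On its support $h_x=-2q$, with $q=z^\mu e^{-z}/\Gamma(\mu)P(\mu,Z)$.

Let $\sigma=4/\tau_v-4/\tau_e\ge0$. Then $v_x+4v/\tau_v=u_e(h_x+\sigma h)$, and Eq. (S6) gives

$$\frac{\mathcal F(v,\tau_v)-e^{2x}v_{t'}}{u_e}=4(\nu_e-\mu)q-2\sigma q+(\sigma_x-2\nu_e\sigma)h .$$

We have $\nu_e-\mu\ge\eta$ and $\sigma_x=4w_e(\tau_e^{-2}-h\tau_v^{-2})\ge-Cw_e\sigma$. The right side is therefore at least $4\eta q-C\sigma(q+h)$. Furthermore,

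$$\sigma\le C\int_0^xw_e(1-h)\,dx'\le C\eta^{3/2}\int_0^z(1-h)\frac{dz'}{z'} .$$

- For $z\le1$ we have $1-h\le Cz^\mu\le C'q$. Thus $\sigma\le C\eta^{3/2}q$, while $q+h\le C$.
- For $1\le z\le Z$ we have $\sigma\le C\eta^{3/2}(1+\ln Z)$ and $h\le Cq$.

In both cases the term $4\eta q$ dominates for small $\eta$, and (A) gives $u\ge v$. Starting $v$ one time unit after the quench changes $\ell_0$ only by $O(1/t)$. Therefore

$$\tau(t)\ge\tau_e(\ell_0)+\int_0^\infty w_e\,(h-1_{z<1})\,dx .$$

By Eq. (S5), $w_e=w_e(\ell_0)z^{2-\nu_0+O(\eta)}$ on the support of $h$. The integrand decays as $z^{2+O(\eta)}$ for small $z$, and exponentially for large $z$. The integral is thus $w_e(\ell_0)[J+O(\eta+1/t)]$, where an integration by parts gives

$$J=\int_0^\infty z^{2-\nu_0}\big[Q(\nu_0,z)-1_{z<1}\big]\frac{dz}{2z}=\frac{1/\Gamma(\nu_0)-1}{4-2\nu_0}.\tag{S7}$$

*Upper bound on $\tau(t)$.* Initially $u\le w_0e^{-2\nu_0x}\le u_e$. By (A), $u\le u_e$ and $\tau\le\tau_e$ at all times.

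Set $\tau_m=\tau_e(\ell_0)+\eta$ and $\tilde\nu(x)=2/\min(\tau_e(x),\tau_m)$, so that $\nu_0-C\eta\le\tilde\nu\le\nu_0$ for all $x$. As long as $\tau(t')\le\tau_m$, we have $\nu\ge\tilde\nu$. By (B) we may then bound $\tau(t')$ with the solution of the linear equation with $\tilde\nu$. We split that solution into two parts.

The first part has boundary value $w_0$ and zero initial data. We write it as $\tilde u\tilde h$, with $\tilde u=w_0\exp(-2\int_0^x\tilde\nu\,dx')$. Then $\tilde h$ solves Eq. (S6) with $\mu$ replaced by $\tilde\nu\le\nu_0$. The maximum principle gives

$$\tilde h\le\frac{Q\big(\nu_0,e^{2x}/4(t'+t_*)\big)}{Q(\nu_0,1/4t_*)},\qquad t_*=t^{1-s},$$

because the right side decreases in $x$, is a supersolution, and is at least 1 at $x=0$.

The weight $e^{4x}\tilde u$ equals $w_e$ on $[0,\ell_0]$. At $t'=t$ it equals $w_e(\ell_0)z^{2-\nu_0+O(\eta)}$ for all $x$. The integral is therefore the same as in Eq. (S7), with two additional errors:

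- The time shift contributes $w_e(\ell_0)O(t^{-s})$.
- The denominator is $1-O(t_*^{-\nu_0})$. It multiplies an integral bounded by $Cw_e(\ell_0)\,\ell_0\,t^{\max(\nu_0-2,0)}$. For small $s$ the product is also $w_e(\ell_0)O(t^{-s})$.

The second part, $u^{\rm in}$, has the given initial data and vanishes at $x=0$. Its moments $m_j=\int e^{(j+2)x}u^{\rm in}dx$ obey

$$\dot m_j\le j(j-2\min\tilde\nu)\,m_{j-2},$$

as follows by integrating by parts and using $u^{\rm in}_x(0)\ge0$. The contribution of this part to $\tau$ is $m_2$. Since $\nu_0>1$ and $p>\max(4,2\nu_0)$, we can choose $k$ with

$$\max(0,2\nu_0-4)<k<\min(2\nu_0-2,\,p-4).$$

For small $\eta$, $m_{2+k}$ is non-increasing, and hence at most $Cw_0$. Also $\dot m_2\le-C'm_0$. As in Nash's decay estimate [15], Hölder's inequality $m_0\ge m_2^{1+2/k}m_{2+k}^{-2/k}$ closes this relation, and gives $m_2\le Cw_0t^{-k/2}$. Since $w_e(\ell_0)\ge w_0(4t)^{2-\nu_0}$, this is $w_e(\ell_0)O(t^{-s})$ for small $s$.

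At all earlier times the same bounds, together with $m_2\le Cw_0$, give $\tau(t')\le\tau_e(\ell_0)+C\eta^2<\tau_m$. By continuity the condition $\tau(t')\le\tau_m$ never fails. Combining the upper and lower bounds, we have

$$\tau(t)=\tau_e(\ell_0)+w_e(\ell_0)\big[J+O(\eta+t^{-s})\big].$$

For bounded $y$, Eqs. (8) and (S5) give

$$\tau_e(\ell_0+y)=\tau_e(\ell_0)+w_e(\ell_0)\left[\frac{e^{(4-2\nu_0)y}-1}{4-2\nu_0}+O(\eta)\right].$$

The two expressions agree for $e^{(4-2\nu_0)y}=1/\Gamma(\nu_0)$, up to the stated errors. This proves Eq. (9), where the case $\nu_0=2$ is understood as a limit.

*Unbinding time.* Let $\tau_0<1$, fix $\eta$ with $w_0\le\eta^2\le\eta_0^2$, and let $I\to0^+$. The flow reaches a fixed value $\tau>1$ at

$$x=\int_{\tau_0}^{\tau}\frac{d\tau'}{I+4\Phi(\tau')}=\frac\pi{\sqrt{2I}}+O(1).\tag{S8}$$

To see this, substitute $2y^2=4\Phi$, so that $d\tau'=[1+by+O(y^2)]dy$ with a constant $b$. The odd term and the remainder both give bounded integrals. Equations (9) and (S8) imply the lower bound in Eq. (12).

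For the upper bound, define $x_1$ by $w_e(x_1)=\eta^2$ and $\tau_e(x_1)>1$. Then $\tau_e(x_1)-1\ge C'\eta$, and $x_1$ obeys Eq. (S8). Set $t_1=e^{2x_1}/4$. For any $t\ge t_2\equiv t_1+1$ we start the subsolution $v$ at time $t-t_1$. For small $\eta$ this gives

$$u(x_1,t)\ge C'\eta^2e^{-4x_1},\qquad\tau(x_1,t)\ge\tau_e(x_1)-C\eta^2>1 .$$

Hence $\nu<2$ for $x\ge x_1$. We apply (B) on this half-line, comparing with the solution $C'\eta^2e^{-4x}Q\big(2,e^{2x}/4(t-t_2)\big)$ for $\nu=2$. The result is

$$\tau(t)\ge C'\eta^2Q(2,1)\big[\tfrac12\ln4(t-t_2)-x_1\big].$$

This exceeds $\tau_1$ at a time $t=Ce^{2x_1}$, which completes the proof of Eq. (12).

Finally, let $\tau_0(t)$ and $w_0(t)$ be non-decreasing, with $I\simeq(t-t_c)/t_I$ near the crossing and $t_c=O(t_I)$. Our upper bounds on $\tau$ used only that the bare parameters do not exceed the chosen constants. Our lower bounds used only that they do not fall below them. We obtain two conditions:

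- Taking the constants at time $t$, the pairs have not unbound if $t<C'e^{\pi\sqrt{2/I(t)}}$.
- Taking them at time $t-\delta t$, the pairs have unbound if $\delta t>Ce^{\pi\sqrt{2/I(t-\delta t)}}$.

With $\delta t=t_I/\ln^3t_I$, the two conditions enclose $t_u$ and give

$$I(t_u)=\frac{2\pi^2}{\ln^2t_I}\left[1+O\Big(\frac{\ln\ln t_I}{\ln t_I}\Big)\right].$$

Setting $t_I=t_Q/4\beta$ and restoring units yields Eq. (13).
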